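\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Paulsen's criterion on noncommutative varieties]
{Paulsen's similarity criterion on noncommutative varieties of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu asked whether, for $m\ge2$, an $n$-tuple which induces a completely bounded representation of the algebra of a noncommutative variety $\cV^m_{p,\cP}$ is jointly similar to an element of the variety. We answer this for every positive regular polynomial $p$ and every set $\cP$ of homogeneous polynomials: the implication holds if and only if the universal model is finite dimensional. In all other cases it fails even for a completely isometric representation.

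We then give a criterion which does characterize similarity. An $n$-tuple $A$ is similar to an element of $\cV^m_{f,\cP}$, with condition number at most $\kappa$, if and only if each inequality $GG^*\le FF^*$ between matrices of polynomials which holds on the variety implies $G(A)G(A)^*\le\kappa^2F(A)F(A)^*$. Here $f$, $m$ and $\cP$ are arbitrary. We also prove the von Neumann inequality for homogeneous varieties in polynomial domains without assuming radiality, and we show that homogeneity cannot be omitted from the first result.
\end{abstract}

\maketitle

\section*{Introduction}

Let $B(\cH)$ be the algebra of bounded operators on a Hilbert space $\cH$. Paulsen's theorem (\cite{Pa}, \cite[Theorem 9.1]{Pa-book}) states that, if $u$ is a unital completely bounded homomorphism from an operator algebra into $B(\cH)$, then $Y^{-1}u(\cdot)Y$ is completely contractive for some invertible $Y$ with $\|Y\|\|Y^{-1}\|=\|u\|_{cb}$. In particular, the operators similar to contractions are exactly the completely polynomially bounded ones. Pisier \cite{Pi} showed that scalar polynomials do not suffice. This paper concerns the corresponding problem for Agler's hypercontractions \cite{Ag2} and their multivariable versions.

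Let $\FF_n^+$ be the free monoid on $g_1,\ldots,g_n$, $n<\infty$, with identity $g_0$. For $\alpha=g_{i_1}\cdots g_{i_k}$ write $|\alpha|=k$ and $X_\alpha=X_{i_1}\cdots X_{i_k}$. A series $f=\sum_{|\alpha|\ge1}a_\alpha X_\alpha$ is a \emph{positive regular free holomorphic function} if $a_\alpha\ge0$, $a_{g_i}>0$, and $\limsup_k(\sum_{|\alpha|=k}a_\alpha^2)^{1/2k}<\infty$. We call $A\in B(\cH)^n$ \emph{summable} if $\sum a_\alpha A_\alpha A_\alpha^*$ converges weakly, and we then put
$$
\Phi_A(Y)=\Phi_{f,A}(Y):=\sum a_\alpha A_\alpha YA_\alpha^*,\qquad \Delta_A:=id-\Phi_A,\qquad r_f(A):=\lim_k\|\Phi_A^k(I)\|^{1/2k}.
$$
The domain ${\bf D}^m_f(\cH)$ consists of the summable $T$ with $\Delta_T^s(I)\ge0$ for $1\le s\le m$. Given a set $\cP$ of noncommutative polynomials, the variety $\cV(\cH)=\cV^m_{f,\cP}(\cH)$ consists of the elements of the domain which are annihilated by $\cP$. These objects were introduced by Popescu (\cite{Po-Berezin}, \cite{Po-domains}), together with a universal model $B=(B_1,\ldots,B_n)$ acting on a subspace $\cN$ of the full Fock space.

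We say that $A$ is \emph{$\kappa$-similar} to an element of $\cV$ if $A_i=YT_iY^{-1}$ with $T\in\cV(\cH)$ and $\|Y\|\|Y^{-1}\|\le\kappa$. We say that $A$ is \emph{completely polynomially bounded} if the map $q(B)\mapsto q(A)$, defined on polynomials, is well defined and completely bounded. Finally, \emph{Paulsen's criterion is valid for $\cV$} if every completely polynomially bounded $n$-tuple is similar to an element of $\cV$.

Popescu \cite[Theorem 3.10]{Po} characterized similarity to an element of $\cV$ by the existence of an invertible positive solution of an operator inequality. For $m=1$ and homogeneous $\cP$, he showed that it is also equivalent to complete polynomial boundedness. In the introduction of \cite{Po} he left open whether Paulsen's criterion is valid when $m\ge2$, for homogeneous varieties in radial domains. His later papers (\cite{Po-poly}, \cite{Po-shifts}) extend similarity theorems of Rota or Sz.-Nagy type to polydomains and to weighted shifts. We know of no earlier solution of the problem.

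In Section 1 we prove that every hereditary polynomial inequality satisfied by $B$ holds on the whole variety, when $f$ is a polynomial and $\cP$ is homogeneous. This was known for pure elements, for their limits, and under a radiality hypothesis (see \cite[Theorem 1.5]{Po} and \cite{Po-NC}). Radiality can fail even for quadratic $f$.

In Section 2 we prove, for all $f$, $m$ and $\cP$, that $A$ is $\kappa$-similar to an element of $\cV$ if and only if
$$
GG^*\le FF^*\ \text{ on }\cV\quad\Longrightarrow\quad G(A)G(A)^*\le\kappa^2F(A)F(A)^*
$$
for all matrices of polynomials $F$ and $G$. The condition involves no unknown operator, and it gives the exact similarity constant. In the setting of Section 1, its special case $F=I$ is complete polynomial boundedness. In that setting we obtain a second criterion, namely complete boundedness of $B_\alpha B_\beta^*\mapsto A_\alpha DA_\beta^*$ for some $D\ge I$. The first criterion and its proof are modeled on the Lindenstrauss--Pe{\l}czy\'nski characterization of subspaces of $L_p$ \cite{LP}. The second is a similarity version of Agler's use of the hereditary calculus \cite{Ag1}.

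In Section 3 we solve Popescu's problem. If $m\ge2$, $f$ is a polynomial and $\cP$ is homogeneous, then Paulsen's criterion is valid if and only if $\dim\cN<\infty$. The counterexample is $B\otimes S$, where $S$ is the unilateral shift. Every matrix polynomial has the same norm at $B\otimes S$ as at $B$, so no condition on these norms can characterize similarity. For linear $f$ we find the optimal constant for nilpotent tuples of each order. We also show that the criterion fails for any $\cP$, homogeneous or not, with infinitely many scalar zeros in the open domain.

The closest earlier results to this negative answer concern weighted shifts. Ji, Kwon and Xu \cite{JKX} showed that hypercontractivity forces a growth condition on the weights, and Hou, Ji and Xu \cite{HJX} extended this to commuting shifts. Lemma \ref{graded} below is an obstruction of the same kind, and we claim no novelty for the phenomenon in one variable.

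The main results of Sections 1 and 3 are proved for all series $f$ satisfying a finite mean condition. In Section 4 we show that the classification in Section 3 becomes false if either this condition or homogeneity is omitted. We do not classify the remaining varieties for which Paulsen's criterion is valid. The first criterion of Section 2 applies to all of them.

\section{Berezin transforms on varieties which need not be radial}

In this section we fix notation and prove the von Neumann inequality for hereditary polynomials.

Put $c_k:=\binom{k+m-1}{m-1}$, and define coefficients by
$$
f^k=\sum_\alpha a^{(k)}_\alpha X_\alpha,\qquad (1-f)^{-m}=\sum_k c_kf^k=\sum_\alpha b_\alpha X_\alpha .
$$
The full Fock space $F^2$ has an orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$, and $W_ie_\alpha:=(b_\alpha/b_{g_i\alpha})^{1/2}e_{g_i\alpha}$. The space $\cN$ is the orthogonal complement of the vectors $q(W)e_{g_0}$, with $q$ in the two-sided ideal generated by $\cP$. As in \cite{Po}, we assume that $\cN\ne\{0\}$. This space is invariant under each $W_i^*$, and $B_i:=P_\cN W_i|_\cN$. One has $B\in\cV(\cN)$, and $\Phi_B^k(I)\to0$ strongly.

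For summable $A$, let $C(f,A)^+$ be the cone of all $D\ge0$ with $\Delta_A^s(D)\ge0$ for $1\le s\le m$. We use the following facts from \cite[Lemmas 1.1--1.4 and the proofs of Theorems 1.5 and 2.2]{Po}.
\begin{enumerate}
\item[(P1)] $\Phi_A$ is completely positive and WOT-continuous on bounded sets.
\item[(P2)] If $D\in C(f,A)^+$, then $D_\infty:=\lim_k\Phi_A^k(D)$ exists strongly, is fixed by $\Phi_A$, and
$$D=\sum_\alpha b_\alpha A_\alpha\Delta_A^m(D)A_\alpha^*+D_\infty .$$
\item[(P3)] If $R\ge0$ and $D=\sum_\alpha b_\alpha A_\alpha RA_\alpha^*=\sum_kc_k\Phi_A^k(R)$ converges weakly, then $D\in C(f,A)^+$. If $\cP$ also annihilates $A$, there is an operator $K:\cH\to\cN\otimes\cH$, the Berezin kernel, with $K^*K=D$ and $KA_i^*=(B_i^*\otimes I)K$.
\end{enumerate}
Taking $D=YY^*$ with $\|Y^{-1}\|=1$ in one direction, and $Y=D^{1/2}$ in the other, gives:
\begin{enumerate}
\item[(P4)] $A$ is $\kappa$-similar to an element of $\cV$ if and only if $A$ is summable, $\cP$ annihilates $A$, and there is $D\in C(f,A)^+$ with $I\le D\le\kappa^2I$.
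\end{enumerate}

We say that $\cV$ has \emph{finite mean} if there is $\mu\ge1$ such that
$$
\sum_\alpha|\alpha|\,a_\alpha T_\alpha T_\alpha^*\le\mu I\qquad\text{for all }T\in\cV .
$$
This holds with $\mu=\deg f$ when $f$ is a polynomial. It also holds when $f$ is entire, since $\|T_i\|^2\le1/a_{g_i}$. If $f_d$ is the part of $f$ of degree at most $d$, finite mean implies
\begin{equation}\label{tail}
\|\Phi_{f,T}-\Phi_{f_d,T}\|\le\mu/d,\qquad T\in\cV .
\end{equation}

\begin{lemma}\label{abel}
Assume that $\cV$ has finite mean, and put $\delta:=(2\mu)^{-m}/m!$. Let $T\in\cV(\cH)$, and let $0\le D\le I$ satisfy $\Phi_T(D)\le D$. For $0<t<1$ set
$$
D_t:=(1-t)^m\sum_\alpha t^{|\alpha|}b_\alpha T_\alpha DT_\alpha^*,\qquad N:=\Big\lfloor\frac1{2\mu(1-t)}\Big\rfloor .
$$
Then
$$
0\le D_t\le D,\qquad\|\Delta_T(D_t)\|\le(1+\mu)(1-t),\qquad D_t\ge\delta\big(\Phi_T^N(D)-\tfrac12I\big).
$$
\end{lemma}

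\begin{proof}
Let $\Psi:=\Phi_{\sqrt t\,T}$, so that $D_t=(1-t)^m\sum c_k\Psi^k(D)$. Since $0\le\Psi^k(D)\le t^kD$, we have $0\le D_t\le D$ and
$$0\le(id-\Psi)(D_t)=(1-t)^m\sum_k(c_k-c_{k-1})\Psi^k(D)\le(1-t)D,$$
where $c_{-1}:=0$. The map $\Phi_T-\Psi$ is completely positive and $1-t^j\le j(1-t)$. Hence $\|\Phi_T-\Psi\|\le\mu(1-t)$, which gives the second estimate.

Both maps are contractions, so $\|\Phi_T^k-\Psi^k\|\le\frac12$ for $k\le N$. For such $k$ it follows that $\Psi^k(D)\ge\Phi_T^N(D)-\frac12I$. Thus $D_t\ge\delta_t(\Phi_T^N(D)-\frac12I)$, where
$$\delta_t=(1-t)^m\binom{N+m}{m}\ge\frac{(1-t)^m(N+1)^m}{m!}\ge\delta .$$
Since $D_t\ge(\delta/\delta_t)D_t$, the last estimate follows.
\end{proof}

A \emph{hereditary polynomial} is a finite sum $\theta=\sum C_{\alpha\beta}\otimes X_\alpha X_\beta^*$ whose coefficients are square scalar matrices. We write $\theta(T;D):=\sum C_{\alpha\beta}\otimes T_\alpha DT_\beta^*$ and $\theta(T):=\theta(T;I)$.

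\begin{theorem}\label{vn}
Assume that $\cV$ has finite mean and that $\cP$ consists of homogeneous polynomials. If $\theta(B)\ge0$, then $\theta(T)\ge0$ for every $T\in\cV(\cH)$. Thus $B_\alpha B_\beta^*\mapsto T_\alpha T_\beta^*$ defines a unital completely positive map.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the WOT-closed convex cone of all $D\ge0$ with $\theta(T;D)\ge0$, and let $Q:=\lim\Phi_T^k(I)$. By (P2) and (P3), $I-Q\in\mathcal C$. It is therefore enough to show that $\mathcal C$ contains every positive fixed point $D$ of $\Phi_T$.

Suppose that $\|D\|=1$. By homogeneity, $\cP$ annihilates $\sqrt t\,T$, so (P3) gives $\theta(\sqrt t\,T;D_t)\ge0$. Let $D'$ be a WOT cluster point of $D_t$ as $t\to1$. Then $D'\in\mathcal C$. By Lemma \ref{abel} and (P1), $\Phi_T(D')=D'$ and
$$
0\le D-D'\le(1-\delta)D+\tfrac\delta2I\le\big(1-\tfrac\delta2\big)I .
$$
Thus each positive fixed point $D$ is the sum of an element of $\mathcal C$ and a positive fixed point of norm at most $(1-\delta/2)\|D\|$. By iteration, $D$ is the sum of a norm convergent series of elements of $\mathcal C$.
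\end{proof}

\begin{example}
The domain is called \emph{radial} if $rW\in{\bf D}^m_f$ for all $r<1$ close to $1$. Take $m=2$ and $f=X_1+X_2+X_2^2$. As $N\to\infty$, the ratio $b_{\sigma g_1^N}/N$ tends to the number of factorizations of $\sigma$ into the words $g_1,g_2,g_2^2$. Hence the diagonal entry of $\Delta^2_{\sqrt t\,W}(I)$ at $g_1g_2^2g_1^N$ tends to
$$1-2t+\tfrac12(t^2+t^3)=\tfrac12(t-1)(t^2+2t-2).$$
This is negative for $\sqrt3-1<t<1$. So this domain is not radial, although Theorem \ref{vn} applies to it.
\end{example}

\section{Joint similarity and domination of matrix polynomials}

In this section we characterize the $n$-tuples which are $\kappa$-similar to an element of $\cV$.

We consider matrices $F=[F_{ij}]$ of noncommutative polynomials with finitely many rows and at most countably many columns. If there are infinitely many columns, $F(T)F(T)^*$ stands for the quadratic form
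$$
y\mapsto\|F(T)^*y\|^2:=\sum_j\Big\|\sum_iF_{ij}(T)^*y_i\Big\|^2\in[0,\infty].
$$
For two such matrices with the same number of rows, write $G\prec F$ if $G(T)G(T)^*\le F(T)F(T)^*$ for all $T\in\cV$. It suffices to test this on $\cV(\ell^2)$, since we may restrict to a separable reducing subspace and take an infinite multiple.

\begin{theorem}\label{main}
Let $f$ be a positive regular free holomorphic function, let $m\ge1$, and let $\cP$ be a set of noncommutative polynomials. For $A\in B(\cH)^n$ and $\kappa\ge1$, the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is $\kappa$-similar to an element of $\cV^m_{f,\cP}(\cH)$.
\item[(ii)] $G(A)G(A)^*\le\kappa^2F(A)F(A)^*$ whenever $G\prec F$.
\end{enumerate}
If the variety has finite mean, it is enough to require {\rm(ii)} for finite matrices.
\end{theorem}

\begin{proof}
Let $A_i=YT_iY^{-1}$ as in (i), and let $G\prec F$. With $Y^*$ acting coordinatewise,
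$$
\|G(A)^*x\|\le\|Y^{-1}\|\,\|G(T)^*Y^*x\|\le\|Y^{-1}\|\,\|F(T)^*Y^*x\|\le\kappa\|F(A)^*x\| .
$$
This is (ii).

Conversely, assume (ii). Taking $G=q\in\cP$ and $F=0$ gives $q(A)=0$. Taking $F=1$ and, for $G$, the finite parts of the row $[\sqrt{a_\alpha}X_\alpha]$ shows that $A$ is summable. It remains to construct the operator $D$ of (P4).

Let $\Omega$ be the set of pairs $(T,L)$, where $T\in\cV(\ell^2)$ and $L:\cH\to\ell^2$ is linear. Let $\mathcal F$ be the vector space of finitely supported families $\xi=(x_\alpha)_{\alpha\in\FF_n^+}$ in $\cH$, and put
$$
\widehat\xi:=\sum A_\alpha^*x_\alpha\in\cH,\qquad\xi(T,L):=\sum T_\alpha^*Lx_\alpha\in\ell^2 .
$$
For a finite or infinite sequence ${\bf x}=(\xi_j)$ in $\mathcal F$, set
$$
\nu({\bf x}):=\sum_j\|\widehat\xi_j\|^2,\qquad u_{\bf x}(T,L):=\sum_j\|\xi_j(T,L)\|^2 .
$$
Call $\bf x$ \emph{admissible} if the coefficients of all the $\xi_j$ lie in one finite dimensional subspace of $\cH$, $\nu({\bf x})<\infty$, and $u_{\bf x}$ is finite on $\Omega$. For admissible $\bf x$ and $\bf y$ we have
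\begin{equation}\label{dom}
u_{\bf x}\le u_{\bf y}\ \text{ on }\Omega\quad\Longrightarrow\quad\nu({\bf x})\le\kappa^2\nu({\bf y}).
\end{equation}
Indeed, expand all the coefficients of both sequences in terms of linearly independent vectors $h_1,\ldots,h_N$. This produces a matrix $G$ with $\xi_j(T,L)=\sum_iG_{ij}(T)^*Lh_i$ and $\widehat\xi_j=\sum_iG_{ij}(A)^*h_i$, and likewise a matrix $F$ for $\bf y$. The vectors $Lh_i$ are arbitrary, so $u_{\bf x}\le u_{\bf y}$ means that $G\prec F$. Now apply (ii) to the vector $(h_i)$.

The differences $u_{\bf y}-u_{\bf x}$, with $\bf x,y$ admissible, form a real vector space $\mathcal L$ of functions on $\Omega$. For $u\in\mathcal L$ define
$$
\sigma(u):=\inf\{\kappa^2\nu({\bf y})-\nu({\bf x}):\ {\bf x},{\bf y}\text{ admissible},\ u\le u_{\bf y}-u_{\bf x}\}.
$$
Merging sequences and using \eqref{dom}, we see that the sum of a competitor for $\sigma(u)$ and a competitor for $\sigma(-u)$ is nonnegative. Hence $\sigma$ is finite and $\sigma(0)=0$. It is also subadditive and positively homogeneous. By the Hahn--Banach theorem, there is a linear functional $\tau\le\sigma$ on $\mathcal L$. If $u\le0$, then $\sigma(u)\le0$, so $\tau$ is positive. Moreover, $\sigma(u_{\bf x})\le\kappa^2\nu({\bf x})$ and $\sigma(-u_{\bf x})\le-\nu({\bf x})$, whence
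\begin{equation}\label{sandwich}
\nu({\bf x})\le\tau(u_{\bf x})\le\kappa^2\nu({\bf x}).
\end{equation}

Extend $\tau$ to $\mathcal L+i\mathcal L$. By polarization, $[\xi,\eta]:=\tau(\langle\xi(\cdot),\eta(\cdot)\rangle)$ is a well defined sesquilinear form on $\mathcal F$. It satisfies $\|\widehat\xi\|^2\le[\xi,\xi]\le\kappa^2\|\widehat\xi\|^2$. The map $\xi\mapsto\widehat\xi$ is onto $\cH$, so there is an operator $D$ with
$$I\le D\le\kappa^2I,\qquad[\xi,\eta]=\langle D\widehat\xi,\widehat\eta\rangle .$$
Applying \eqref{sandwich} to the tails of an admissible sequence gives $\tau(u_{\bf x})=\sum_j\langle D\widehat\xi_j,\widehat\xi_j\rangle$.

Fix $h\in\cH$ and $k\ge0$. For each word $\alpha$, let $\xi_\alpha$ have the coefficient $(a_\alpha^{(k)})^{1/2}h$ at $\alpha$ and zero elsewhere. The sequence $(\xi_\alpha)$ is admissible, and the last formula reads
$$
\tau\big(\langle\Phi_T^k(I)Lh,Lh\rangle\big)=\langle\Phi_A^k(D)h,h\rangle .
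$$
Therefore $\langle\Delta_A^s(D)h,h\rangle=\tau(\langle\Delta_T^s(I)Lh,Lh\rangle)\ge0$ for $1\le s\le m$. By (P4), this proves (i).

Finally, suppose that $\cV$ has finite mean and that (ii) holds for finite matrices. Carry out the same construction with finite sequences only. By \eqref{tail}, there are $\epsilon_d\to0$ such that $(id-\Phi_{f_d,T})^s(I)\ge-\epsilon_dI$ for all $T\in\cV$ and $s\le m$. Applying $\tau$ gives $(id-\Phi_{f_d,A})^s(D)\ge-\epsilon_dD$. Since $\Phi^k_{f_d,A}(D)$ increases to $\Phi_{f,A}^k(D)$ as $d\to\infty$, we again obtain $D\in C(f,A)^+$.
\end{proof}

For the second criterion we need a lemma. Its proof is the passage to a minimal factorization, familiar from the theory of completely bounded module maps.

\begin{lemma}\label{minimal}
Let $A\in B(\cH)^n$ and $R=R^*\in B(\cH)$. Suppose that $A_\alpha RA_\beta^*=V_\alpha^*U_\beta$ for all words $\alpha,\beta$, where $V_\alpha,U_\beta\in B(\cH,\cK)$. Then there is a positive operator $R'\ge R$ such that
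$$A_\alpha R'A_\alpha^*\le\tfrac12(V_\alpha^*V_\alpha+U_\alpha^*U_\alpha),\qquad\alpha\in\FF_n^+ .$$
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the closed span of the ranges of the $U_\beta$, and put $v:=PV_{g_0}$. Since $(V_\alpha^*-A_\alpha V_{g_0}^*)U_\beta=0$, we have $vA_\alpha^*=PV_\alpha$. Let $P'$ be the projection onto the closure of the range of $v$, and put $u:=P'U_{g_0}$. Since $v^*U_\beta=RA_\beta^*=v^*U_{g_0}A_\beta^*$, we have $uA_\beta^*=P'U_\beta$. Also $R=v^*u=u^*v$. Hence $R':=\frac12(v^*v+u^*u)$ has the required properties.
\end{proof}

\begin{theorem}\label{hered}
Assume that $\cV$ has finite mean and that $\cP$ consists of homogeneous polynomials. For $A\in B(\cH)^n$ and $\kappa\ge1$, the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is $\kappa$-similar to an element of $\cV(\cH)$.
\item[(ii)] For all finite matrices of polynomials, $G(B)G(B)^*\le F(B)F(B)^*$ implies $G(A)G(A)^*\le\kappa^2F(A)F(A)^*$.
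\item[(iii)] For some $D\ge I$, the linear map $\varphi:B_\alpha B_\beta^*\mapsto A_\alpha DA_\beta^*$ is well defined and $\|\varphi\|_{cb}\le\kappa^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{vn} and \ref{main} give the equivalence of (i) and (ii). If (i) holds, normalize so that $\|Y^{-1}\|=1$ and put $D:=YY^*$. Then $A_\alpha DA_\beta^*=YT_\alpha T_\beta^*Y^*$, and (iii) follows from Theorem \ref{vn}.

Assume (iii). By the extension and representation theorems for completely bounded maps \cite[Theorems 8.2 and 8.4]{Pa-book}, there are a unital $*$-representation $\pi$ of $B(\cN)$ and operators $V,U$ of norm at most $\kappa$ such that $\varphi=V^*\pi(\cdot)U$. Put $T_i:=\pi(B_i)$. By \eqref{tail}, the series defining $\Phi_B$ converges in norm. Hence $\pi\circ\Phi_B=\Phi_T\circ\pi$ and $T\in\cV$. For $q\in\cP$ we have $q(A)D=\varphi(q(B))=0$, so $q(A)=0$. The partial sums of $\sum a_\alpha A_\alpha DA_\alpha^*$ have norm at most $\kappa^2$, so $A$ is summable. By summation,
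$$A_\alpha\Phi_A^k(D)A_\beta^*=V^*T_\alpha\Phi_T^k(I)T_\beta^*U,\qquad k\ge0.$$

Let $\rho:=\Delta_T^m(I)$, $Q:=\lim\Phi_T^k(I)$ and $R:=\Delta_A^m(D)$. The bounded sequence $\Phi_A^k(D)$ converges weakly to $D_\infty:=V^*QU$, which is positive and fixed by $\Phi_A$. We have
$$
A_\alpha RA_\beta^*=V^*T_\alpha\rho T_\beta^*U,\qquad A_\alpha D_\infty A_\beta^*=V^*T_\alpha QT_\beta^*U .
$$
By (P2), $\sum b_\alpha T_\alpha\rho T_\alpha^*=I-Q$, and hence $\sum b_\alpha A_\alpha RA_\alpha^*=D-D_\infty$.

Apply Lemma \ref{minimal} to $R$, with $V_\alpha=\rho^{1/2}T_\alpha^*V$ and $U_\beta=\rho^{1/2}T_\beta^*U$. The operator $D':=\sum b_\alpha A_\alpha R'A_\alpha^*$ satisfies
$$
D-D_\infty\le D'\le\tfrac12\big(V^*(I-Q)V+U^*(I-Q)U\big),
$$
and it lies in $C(f,A)^+$ by (P3). Now apply the lemma to $D_\infty$, with $Q$ in place of $\rho$. Since $\Phi_T(Q)=Q$, we obtain a positive operator $Q'$ with
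$$
D_\infty\le\Phi_A^k(Q')\le\tfrac12(V^*QV+U^*QU),\qquad k\ge0 .
$$
A WOT cluster point $D''$ of the Ces\`aro means of this sequence is fixed by $\Phi_A$ and satisfies the same bounds. Thus $D'+D''\in C(f,A)^+$ and $I\le D\le D'+D''\le\kappa^2I$. By (P4), (i) holds.
\end{proof}

\section{Completely bounded representations of the variety algebra}

In this section we decide when Paulsen's criterion is valid for a homogeneous variety with finite mean and $m\ge2$.

For $0\le N\le\infty$, let $S_N$ be the compression of the unilateral shift $S=S_\infty$ to the closed span of the basis vectors $e_j$, $0\le j\le N$. Write $B\otimes S_N:=(B_1\otimes S_N,\ldots,B_n\otimes S_N)$. If $\cP$ is homogeneous, then $\cN$ is a graded subspace of $F^2$, so $zB$ is unitarily equivalent to $B$ for $|z|=1$. For a matrix polynomial $q$, the operator $q(B\otimes S)$ is the analytic Toeplitz operator with symbol $z\mapsto q(zB)$. Consequently,
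\begin{equation}\label{isom}
\|q(B\otimes S_N)\|\le\|q(B\otimes S)\|=\|q(B)\| .
\end{equation}

\begin{lemma}\label{graded}
If $B\otimes S_N$ is $\kappa$-similar to an element of ${\bf D}_f^m$, then
$$U_j:=\sum_{|\alpha|=j}b_\alpha B_\alpha B_\alpha^*\le\kappa^2I\qquad\text{for all integers }0\le j\le N .$$
\end{lemma}

\begin{proof}
Put $A:=B\otimes S_N$, and take $D\in C(f,A)^+$ with $I\le D\le\kappa^2I$. Let $P_j$ be the projection onto $\cN\otimes e_j$. The unital positive map $X\mapsto\sum P_jXP_j$ commutes with $\Phi_A$, so we may assume that $D$ is block diagonal. Then $R:=\Delta_A^m(D)$ is block diagonal and positive. Since $A_i^*P_0=0$, we have $R\ge P_0RP_0=P_0DP_0\ge P_0$. By (P2),
$$\kappa^2I\ge D\ge\sum_\alpha b_\alpha A_\alpha P_0A_\alpha^*=\bigoplus_{j\le N}U_j .\qedhere$$
\end{proof}

\begin{lemma}\label{dimension}
Let $f$ be a polynomial, let $m\ge2$, and let $\cP$ be arbitrary. If $\dim\cN<\infty$, then $r_f(B)<1$. Otherwise $\|\Phi_B^k(I)\|=1$ for all $k$.
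\end{lemma}

\begin{proof}
If $\dim\cN<\infty$, then $\Phi_B^k(I)\to0$ in norm, so $r_f(B)<1$.

In general, $I-\Phi_W(I)$ is diagonal, with entries $b'_\gamma/b_\gamma$, where $\sum b'_\gamma X_\gamma=(1-f)^{-(m-1)}$. Thus
$$b_\gamma=\sum_kc_ka_\gamma^{(k)},\qquad b'_\gamma=\sum_k\frac{m-1}{k+m-1}\,c_ka_\gamma^{(k)} .$$
Only indices $k\ge|\gamma|/\deg f$ contribute, so $b'_\gamma/b_\gamma\to0$ as $|\gamma|\to\infty$. Hence $I-\Phi_W(I)$ is compact. So is $I-\Phi_W^k(I)=\sum_{j<k}\Phi_W^j(I-\Phi_W(I))$, and so is its compression $I-\Phi_B^k(I)$. This proves the second assertion.
\end{proof}

\begin{theorem}\label{class}
Let $m\ge2$. Assume that $\cV=\cV^m_{f,\cP}$ has finite mean and that $\cP$ consists of homogeneous polynomials. Then the following are equivalent.
\begin{enumerate}
\item[(i)] Paulsen's criterion is valid for $\cV$.
\item[(ii)] $B\otimes S$ is jointly similar to an element of ${\bf D}^m_f$.
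\item[(iii)] $r_f(B)<1$.
\end{enumerate}
If $f$ is a polynomial, these conditions hold if and only if $\dim\cN<\infty$, that is, if and only if the ideal generated by $\cP$ contains all monomials of some degree.
\end{theorem}

\begin{proof}
By \eqref{isom}, (i) implies (ii).

Assume (ii), with constant $\kappa$, and suppose that $r_f(B)=1$. By submultiplicativity, $\|\Phi_B^k(I)\|=1$ for all $k$. Lemma \ref{abel}, with $T=B$ and $D=I$, and Lemma \ref{graded} give
$$
\frac\delta2\le(1-t)^m\Big\|\sum_{j\ge0}t^jU_j\Big\|\le\kappa^2(1-t)^{m-1},\qquad0<t<1 .
$$
This is impossible for $m\ge2$. Hence (iii) holds.

Assume (iii), and let $q(B)\mapsto q(A)$ have completely bounded norm $c$. Then $\cP$ annihilates $A$. Testing on finite parts of the rows $[(a_\alpha^{(k)})^{1/2}X_\alpha]$, we find that $A$ is summable and that $\|\Phi_A^k(I)\|\le c^2\|\Phi_B^k(I)\|$. So $\sum c_k\Phi_A^k(I)$ converges in norm to an invertible element of $C(f,A)^+$, as in the Rota type theorem of \cite{Po}. By (P4), (i) holds.

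The last assertion follows from Lemma \ref{dimension} and the grading of $\cN$.
\end{proof}

For the hypercontractive ball, the failure can be measured exactly.

\begin{corollary}\label{sharp}
Let $f=X_1+\cdots+X_n$ and $m\ge2$. Let $\cP$ be homogeneous, with $\dim\cN=\infty$. Suppose that $q(B)\mapsto q(A)$ has completely bounded norm $c$ and that $A_\alpha=0$ for $|\alpha|>N$. Then $A$ is $\kappa$-similar to an element of $\cV$, with
$$\kappa=c\binom{N+m-1}{m-1}^{1/2}.$$
For $A=B\otimes S_N$ we have $c=1$, and no smaller $\kappa$ is possible.
\end{corollary}

\begin{proof}
By Paulsen's theorem, $A$ is $c$-similar to a row contraction $T$ annihilated by $\cP$. Since $\Phi_T^{N+1}=0$, we may define
$$D:=\Delta_T^{-(m-1)}(I)=\sum_{k=0}^N\binom{k+m-2}{k}\Phi_T^k(I).$$
Then $\Delta_T^s(D)\ge0$ for $s<m$, and $\Delta_T^m(D)=\Delta_T(I)\ge0$. Moreover, $I\le D\le c_NI$. Now (P4) gives the upper bound. For $B\otimes S_N$, relation \eqref{isom} gives $c=1$, while Lemmas \ref{graded} and \ref{dimension} give $\kappa^2\ge\|U_N\|=c_N\|\Phi_B^N(I)\|=c_N$.
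\end{proof}

When $\cP$ is not homogeneous, it need not annihilate $B\otimes S$. An analytic disc can often be used instead. Put $u(\lambda):=\sum a_\alpha|\lambda_\alpha|^2$ for $\lambda\in\CC^n$.

\begin{theorem}\label{curve}
Let $f$ be a polynomial and let $m\ge2$. Let $\cP$ be any set of polynomials with infinitely many common zeros in $\{\lambda\in\CC^n:u(\lambda)<1\}$. Then there is an $n$-tuple $A$ on $H^2(\DD)$ such that $q(B)\mapsto q(A)$ is completely contractive and $C(f,A)^+=\{0\}$. In particular, Paulsen's criterion is not valid for $\cV$.
\end{theorem}

\begin{proof}
The zero set $Z\subset\CC^n$ of $\cP$ has only finitely many isolated points. It therefore contains an irreducible algebraic curve which meets the bounded set $\{u<1\}$. Let $\eta:\Sigma\to Z$ be the normalization of this curve. The Riemann surface $\Sigma$ is connected, and $v:=u\circ\eta$ is real analytic, subharmonic and unbounded.

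Choose a coordinate disc in $\{v<1\}$ whose boundary meets $\{v=1\}$. By Hopf's lemma, $dv\ne0$ at a point of contact. Near that point $\{v=1\}$ is a regular analytic arc, so in a suitable chart $\{v<1\}$ is a half-disc and $v=1$ on its diameter. Map $\DD$ conformally onto this half-disc and compose with $\eta$. We obtain a holomorphic map $\psi:\DD\to Z\cap\{u<1\}$ which extends holomorphically across an arc $\Gamma$ of the unit circle, with $u\circ\psi=1$ on $\Gamma$. After shrinking $\Gamma$, we have $1-u(\psi(w))\le C(1-|w|)$ for $w\in\DD$ near $\Gamma$.

Let $A_i$ be multiplication by $\psi_i$ on $H^2(\DD)$. By (P3), applied to the scalar tuples $\psi(w)$, we have $\|q(A)\|=\sup_w\|q(\psi(w))\|\le\|q(B)\|$ for every matrix polynomial $q$.

Let $D\in C(f,A)^+$, let $R:=\Delta_A^m(D)$, and let $k_w$ be the Szeg\H o kernel. Since $A_i^*k_w=\overline{\psi_i(w)}k_w$,
$$\|R^{1/2}k_w\|^2=\big(1-u(\psi(w))\big)^m\langle Dk_w,k_w\rangle .$$
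Near $\Gamma$ this is $O((1-|w|)^{m-1})$. So, for each $h$, the holomorphic function $w\mapsto\langle h,R^{1/2}k_w\rangle$ tends to zero on $\Gamma$. By the reflection principle it vanishes identically. It follows that $\langle Dk_w,k_w\rangle=0$ for all $w$, and hence $D=0$.
\end{proof}

\section{Varieties of higher order for which Paulsen's criterion is valid}

Theorems \ref{class} and \ref{curve} suggest that, for $m\ge2$, Paulsen's criterion might fail whenever $r_f(B)=1$. In this section we disprove this, by showing that neither hypothesis on the variety in Theorem \ref{class} can be omitted.

\begin{example}
Let $n=1$, $m\ge2$, $\cP=\{0\}$ and $f=1-(1-X)^{1/m}$. Then all $b_\alpha$ equal $1$, so $B=S$. The diagonal entries of $\Phi_S^k(I)$ tend to $1$, so $r_f(B)=1$. For $1\le s\le m$, the series $1-(1-f)^s=1-(1-X)^{s/m}$ has nonnegative coefficients with sum $1$. Hence every contraction belongs to ${\bf D}^m_f$, and the criterion is valid by Paulsen's theorem. Thus the finite mean condition is needed.
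\end{example}

\begin{theorem}\label{exotic}
Let $m\ge2$ and $f=\frac12(X_1+X_2+X_3+X_4)$. There is a set $\cP$ such that $\dim\cN=\infty$, $r_f(B)=1$, and Paulsen's criterion is valid for $\cV^m_{f,\cP}$.
\end{theorem}

\begin{proof}
We construct a variety whose model is similar to a generating tuple of a $C^*$-algebra. Note that $b_\gamma=c_{|\gamma|}2^{-|\gamma|}$.

\smallskip
\emph{Step 1: the blocks.} Fix $k\ge2$. Let $J$ be the forward shift on $\CC^k$, with basis $v_1,\ldots,v_k$. Let $E:=I-JJ^*$ and $E':=I-J^*J$ be the projections onto $\CC v_1$ and $\CC v_k$. For $0<\lambda\le1$, put
$$A^{(k)}:=(J,J^*,E,\lambda E'),\qquad\Psi_\lambda:=\Phi_{A^{(k)}} .$$
Give $M_k$ the Hilbert--Schmidt norm $\|\cdot\|_2$. Then $\Psi_\lambda$ is self-adjoint, $\Psi_1(I)=I$, and, for $\lambda=1$,
$$\langle X-\Psi_1(X),X\rangle=\tfrac14\sum_i\|A^{(k)}_iX-XA^{(k)}_i\|_2^2 .$$
So the largest eigenvalue of $\Psi_1$ is $1$, with eigenspace $\CC I$. Since $\Psi_\lambda(X)=\Psi_1(X)-\frac12(1-\lambda^2)E'XE'$, the largest eigenvalue $\rho_\lambda$ of $\Psi_\lambda$ is less than $1$ for $\lambda<1$, and it tends to $1$ as $\lambda\to1$. By the Perron--Frobenius theorem for positive maps, $\rho_\lambda$ is the spectral radius of $\Psi_\lambda$. The other eigenvalues stay away from $1$. Therefore, as $\lambda\to1$,
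\begin{equation}\label{limit}
L_\lambda:=(1-\rho_\lambda)^m\sum_jc_j\Psi_\lambda^j\longrightarrow\tfrac1k\tr(\cdot)I .
\end{equation}

For $\lambda<1$ define $V_k:M_k\to F^2$ by
$$V_kM:=\sqrt{k(1-\rho_\lambda)^m}\,\sum_\gamma\sqrt{b_\gamma}\,\tr\big(MA_\gamma^{(k)*}\big)e_\gamma .$$
Then $W_i^*V_kM=V_k(A_i^{(k)*}M)$. By \eqref{limit},
$$\|V_kM\|^2=k\sum_{i,j}\langle L_\lambda(v_jv_i^*)Mv_i,Mv_j\rangle\longrightarrow\|M\|_2^2 ,$$
uniformly on the unit ball of $M_k$.

Let $\Gamma_k$ be the set of words containing $\sigma_k:=g_4g_1^{k-1}g_3$ as a block of consecutive letters. Let $P_k$ be the corresponding coordinate projection on $F^2$. For $\lambda=1$ and $1\le j\le k$, the word $g_2^{k-j}\sigma_kg_3^{j-1}$ has length $2k$ and takes the value $v_jv_1^*$ at $A^{(k)}$. Hence the words of length $2k$ outside $\Gamma_k$ contribute at most $(1-4^{-k})I$ to $\Psi_1^{2k}(I)=I$. Cutting words into pieces of length $2k$, we get
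$$\sum_{|\gamma|=l,\ \gamma\notin\Gamma_k}2^{-l}A^{(k)}_\gamma A_\gamma^{(k)*}\le(1-4^{-k})^{\lfloor l/2k\rfloor}I .$$
The left side only decreases when $\lambda$ decreases. Thus $\sum_{\gamma\notin\Gamma_k}b_\gamma\|A^{(k)}_\gamma\|_2^2$ is bounded independently of $\lambda$, and so $\|(I-P_k)V_k\|\to0$ as $\lambda\to1$.

We now fix $\lambda=\lambda_k<1$ so that, with $D_k:=L_{\lambda_k}(I)$,
\begin{equation}\label{choice}
\tfrac12\|M\|_2\le\|P_kV_kM\|\le2\|M\|_2,\qquad\|(I-P_k)V_k\|\le2^{-k},\qquad\|D_k-I\|\le\tfrac1k .
\end{equation}

\smallskip
\emph{Step 2: the variety.} Let $A:=\bigoplus_{k\ge2}A^{(k)}$. Let $\mathfrak A$ be the algebra of polynomials in $A$, and let $\cP$ be the ideal of all polynomials vanishing at $A$. The word $\sigma_k$ takes the value $\lambda_kv_kv_1^*$ in the $k$th block and vanishes in all other blocks. Hence $\mathfrak A$ contains the algebraic direct sum $\mathfrak I$ of the $M_k$.

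The formula $\omega(q(A))=\langle q(W)e_{g_0},\xi\rangle$ identifies the vectors $\xi\in\cN$ with the linear functionals $\omega$ on $\mathfrak A$ such that
$$\sum_\gamma b_\gamma|\omega(A_\gamma)|^2<\infty .$$
The vector $V_kM$ lies in $\cN$, and its functional is a positive multiple of $q(A)\mapsto\tr(q(A^{(k)})M^*)$. Words in $\Gamma_k$ vanish outside the $k$th block. Therefore $P_kV_l=0$ for $l\ne k$ and, for each $\xi\in\cN$, the vectors $P_k\xi$ have disjoint supports. Together with \eqref{choice}, this shows that
$$V:\bigoplus_k(M_k,\|\cdot\|_2)\to\cN,\qquad V\big((Y_k)\big):=\sum_kV_kY_k,$$
is bounded and bounded below. In particular $\dim\cN=\infty$, and $r_f(B)=1$ by Lemma \ref{dimension}.

\smallskip
\emph{Step 3: $V$ is onto.} Let $\xi\in\cN$ have functional $\omega$. Choose $Y_k\in M_k$ so that the functional of $V_kY_k$ agrees with $\omega$ on $M_k\subset\mathfrak I$. Then $P_k\xi=P_kV_kY_k$, so $\sum\|Y_k\|_2^2\le4\|\xi\|^2$. Subtracting $V((Y_k))$, we may assume that $\omega$ vanishes on $\mathfrak I$. We must show that $\omega=0$.

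Since $b_\gamma\le2^{|\alpha|+|\beta|}b_{\alpha\gamma\beta}$, we have
\begin{equation}\label{square}
\sum_\gamma b_\gamma|\omega(xA_\gamma y)|^2<\infty,\qquad x,y\in\mathfrak A .
\end{equation}
Now write $E=I-A_1A_2$ and $E'=I-A_2A_1$ for the direct sums of the end projections. Consider the Dyck words of length $2j$: these contain $j$ letters $g_1$ and $j$ letters $g_2$, and each final segment contains at least as many $g_1$ as $g_2$. For each of them, $A_\gamma E=E$ in all blocks with $k>j$. Hence $\omega(xA_\gamma Ey)=\omega(xEy)$. The sum of $b_\gamma$ over all Dyck words is
$$\sum_j\frac{c_{2j}}{4^j(j+1)}\binom{2j}j=\infty,$$
because the terms have order $j^{m-5/2}$ and $m\ge2$. By \eqref{square}, $\omega(xEy)=0$. Interchanging $g_1$ and $g_2$ gives $\omega(xE'y)=0$. Modulo the ideal generated by $E$ and $E'$, the elements $A_1$ and $A_2$ are inverse to each other. So $\omega(xA_\gamma)=\omega(x)$ for each Dyck word, and \eqref{square} gives $\omega(x)=0$.

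\smallskip
\emph{Step 4: conclusion.} The operator $V$ is invertible, and it intertwines left multiplication by $A_i^*$ with $B_i^*$. Thus $B$ is similar to $\bigoplus_kA^{(k)}\otimes I_k$. The norm closure $\mathfrak C$ of $\mathfrak A$ is a $C^*$-algebra, because the set $\{A_1,\ldots,A_4\}$ is self-adjoint.

Let $C$ be a completely polynomially bounded $4$-tuple. Then $q(A)\mapsto q(C)$ extends to a completely bounded homomorphism on $\mathfrak C$. By Paulsen's theorem, $C$ is similar to $\pi(A)$ for a unital $*$-representation $\pi$ of $\mathfrak C$.

By \eqref{choice}, $D:=\bigoplus D_k$ satisfies $D\ge\frac12I$, and $D-I$ lies in the closure of $\mathfrak I$. So $D\in\mathfrak C$. By (P3), $D\in C(f,A)^+$. Hence $\pi(D)$ is an invertible element of $C(f,\pi(A))^+$. Since $\cP$ annihilates $\pi(A)$, (P4) shows that $\pi(A)$, and therefore $C$, is similar to an element of $\cV^m_{f,\cP}$.
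\end{proof}

\end{document}
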